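# Cloning versus state estimation in arbitrary dimension: the exact trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any fixed ensemble of pure states, the optimal $N\to M$ cloning fidelity $F_M$ tends to the optimal estimation fidelity $F_{\rm est}$ as $M$ grows. The known error bounds depend on the dimension or on an energy constraint. We determine what remains of this equivalence without such restrictions. Every ensemble, in every dimension, satisfies
$$1-F_{\rm est}\le (N+1)(1-F_M)+100\,N M^{-1/12}.$$
The factor $N+1$ is optimal at every value of $F_{\rm est}<1$. In particular, for every $M$ there are states whose estimation fidelity is arbitrarily small, but which can be cloned with fidelity arbitrarily close to $N/(N+1)$. This threshold is exact as $M\to\infty$.

## I. CLONING AND STATE ESTIMATION

### A. Introduction

Someone who holds $N$ copies of an unknown quantum state can share it among $M$ receivers in two ways. She can measure the copies and announce a guess, or she can use a quantum cloning machine (QCM). The first method serves any number of receivers. The second can do better, but its advantage is expected to fade when the receivers are many.

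In their review, Scarani, Iblisdir, Gisin and Acín (2005) proved this for universal cloning and asked whether it holds for arbitrary ensembles. It does, if the ensemble is fixed before $M$ is sent to infinity. For a system of many qubits, however, the known error bounds then require more receivers than could ever exist. We ask what a good QCM with many outputs implies about estimation when nothing is assumed about the size of the system.

### B. Definitions

An *ensemble* is a finite family of unit vectors $\psi_x\in\mathcal H=\mathbb C^d$ with probabilities $p_x>0$. We write
$$a_x=\psi_x^{\otimes N},\qquad \rho=\sum_xp_x|a_x\rangle\langle a_x|.$$
A QCM is a channel $\Lambda$ from $N$ systems to $M\ge N$ systems. The optimal single-copy fidelity is
$$F_M=\max_\Lambda\sum_xp_x\,\frac1M\sum_{i=1}^M\langle\psi_x|\Lambda(|a_x\rangle\langle a_x|)_i|\psi_x\rangle ,$$
where the index $i$ denotes the partial state of clone $i$. After a random permutation of the clones, we may assume that the output is permutation invariant.

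The estimation fidelity $F_{\rm est}$ is the largest average fidelity obtained by measuring the $N$ originals and preparing one guess. Clearly $F_{\rm est}\le F_M$.

Neither quantity changes if $\mathcal H$ is enlarged. Both are Lipschitz functions, in trace norm, of $\sum_xp_x|\psi_x\rangle\langle\psi_x|^{\otimes(N+1)}$. By approximation, our results therefore extend to arbitrary priors on a separable Hilbert space, and continuous priors may be used in examples.

### C. Earlier work

For the uniform ensemble (Gisin and Massar, 1997; Bruß *et al.*, 1998; Bruß and Macchiavello, 1999; Keyl and Werner, 1999),
$$F_{\rm est}=\frac{N+1}{N+d},\qquad F_M=\frac NM+\Big(1-\frac NM\Big)F_{\rm est}.\tag{1}$$
Here the gap is at most $N/M$ in every dimension.

Bae and Acín (2006) proved $F_M\to F_{\rm est}$ for each fixed ensemble. Chiribella and D'Ariano (2006) and Chiribella (2011) gave a rate of order $d^2/M$. We shall use the following result from the latter paper.

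*Finite de Finetti theorem. Let a channel have $M'$ outputs of dimension $d'$, and let its output state always be permutation invariant. Then its restriction to one output is within diamond-norm distance $2d'^2/M'$ of a measure-and-prepare channel.*

Later bounds depend on the input dimension (Brandão *et al.*, 2015; Qi and Ranard, 2021) or on an energy constraint (Knott *et al.*, 2018). The sharper trace-norm de Finetti bounds of Jeronimo *et al.* (2026) also depend on the dimension. Dimension-free bounds exist in Hilbert–Schmidt norm (Miyamoto, 2026), but that norm does not control $F_M-F_{\rm est}$.

Other comparisons of cloning and estimation concern the joint state of all the clones (Chiribella and Yang, 2014; Bansal *et al.*, 2026; Fanizza *et al.*, 2026; Herasymenko *et al.*, 2026) or computational efficiency (Nehoran and Zhandry, 2024). We consider the single-copy fidelity, with no computational restriction.

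### D. Results

**Theorem 1.** *For every ensemble and all $M\ge N\ge1$,*
$$1-F_{\rm est}\le(N+1)(1-F_M)+100\,NM^{-1/12}.\tag{2}$$

**Theorem 2.** *For all $M\ge N\ge 1$ and $\varepsilon>0$, there is an ensemble with $F_{\rm est}\le\varepsilon$ and $F_M\ge\frac N{N+1}-\varepsilon$.*

Together, the two theorems give the complete trade-off.

**Corollary.** *Fix $N$, and let $\mathcal R_M$ be the closure of the set of pairs $(F_{\rm est},F_M)$ over all ensembles in all dimensions. As $M\to\infty$, $\mathcal R_M$ converges in Hausdorff distance to the triangle*
$$0\le F_{\rm est}\le F_M\le\frac{N+F_{\rm est}}{N+1}.\tag{3}$$
*In particular, $\lim_{M\to\infty}\sup(F_M-F_{\rm est})=N/(N+1)$, where the supremum is over all ensembles.*

*Proof.* Place two ensembles in orthogonal subspaces and choose between them at random. Both fidelities are then the corresponding averages, because the subspace can be identified without disturbance. So $\mathcal R_M$ is convex.

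It contains $(1,1)$, from a single state. It contains $(0,N/M)$, by (1) with $d\to\infty$. By Theorem 2 it contains a point $(0,y)$ with $y\ge N/(N+1)$. Conversely, by Theorem 1, every point of $\mathcal R_M$ is within $100M^{-1/12}$ of the triangle. ∎

Thus the equivalence of cloning and estimation is not uniform over ensembles, but it does hold uniformly up to a factor $N+1$ in the error.

The bound (2) also holds for the worst-case fidelities of a finite family. Indeed, by the minimax theorem, the worst-case estimation fidelity equals $F_{\rm est}$ for some prior. For that prior, $F_M$ is at least the worst-case cloning fidelity.

### E. Outline of the paper

Section II proves Theorem 2 and shows that purity is essential. Section III prepares the tools for Theorem 1, which is proved in Section IV. Section V lists some open questions.

## II. CLONING WITHOUT ESTIMATION

### A. Towers of states

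Let $\phi$ be a uniformly random unit vector in $\mathbb C^{d_0}$, with $d_0$ large. Consider first one copy of $(\phi\oplus\phi^{\otimes M})/\sqrt2$. With probability $1/2$, a measurement finds it in the second summand. Each receiver can then be given $\phi$, whose fidelity with the input is $1/2$. Hence $F_M\ge1/4$, although $M$ copies reveal almost nothing about $\phi$ when $d_0\gg M$.

We iterate this construction. Set $s_1=\phi$ and
$$s_{\ell+1}=\sqrt{\frac \ell{\ell+1}}\;s_\ell\ \oplus\ \sqrt{\frac1{\ell+1}}\;s_\ell^{\otimes M}.$$
The state to be cloned is the *tower*
$$\psi=s_L=L^{-1/2}\big(\phi\oplus s_1^{\otimes M}\oplus\dots\oplus s_{L-1}^{\otimes M}\big).$$
We call its summands floors $0,\dots,L-1$. The space of $s_\ell$ is the sum of the first $\ell$ floors, and $|\langle s_\ell|\psi\rangle|^2=\ell/L$.

### B. The cloning fidelity

Measure the floor of each original, and let $J$ be the largest outcome. If $J\ge1$, one original is now in the state $s_J^{\otimes M}$. Distribute its $M$ factors to the receivers. If $J=0$, send anything.

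Each clone has fidelity at least $J/L$. The variable $J$ is distributed as $\lfloor L\max_iu_i\rfloor$, with $u_1,\dots,u_N$ independent and uniform on $[0,1)$. Hence, for every $d_0$,
$$F_M\ge\frac N{N+1}-\frac1L.\tag{4}$$

This explains the number $N+1$: the machine misses the part of an extra copy that lies above all $N$ originals. A similar use of the largest sample appears in classical learning theory (Ben-David *et al.*, 2019).

### C. The estimation fidelity

By induction, $\psi=\bigoplus_\alpha c_\alpha\phi^{\otimes r_\alpha}$ with $1\le r_\alpha\le M^{L-1}$. The decomposition and the coefficients $c_\alpha\ge0$ do not depend on $\phi$.

Guesses can be taken pure. Write a guess as $\xi=\bigoplus_\alpha z_\alpha\xi_\alpha$, with unit vectors $\xi_\alpha$ and $\sum|z_\alpha|^2=1$. Let $\gamma_\alpha$ be the partial state of $\xi_\alpha$ on its first factor. By the Cauchy–Schwarz inequality,
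$$|\langle\xi|\psi\rangle|^2\le\sum_\alpha c_\alpha^2\,|\langle\xi_\alpha|\phi^{\otimes r_\alpha}\rangle|^2\le\Big\langle\phi\Big|\sum_\alpha c_\alpha^2\gamma_\alpha\Big|\phi\Big\rangle .$$
So every guess for $\psi$ yields a guess for $\phi$ that is at least as good.

Next, put $n=NM^{L-1}$ and group the terms of $\psi^{\otimes N}$ by degree:
$$\psi^{\otimes N}=\sum_{r=1}^nt_rV_r\phi^{\otimes r}.$$
Here the $V_r$ are fixed isometries with orthogonal ranges, degrees that do not occur are omitted, and $\sum t_r^2=1$. Again by Cauchy–Schwarz,
$$|\psi\rangle\langle\psi|^{\otimes N}\le n\sum_rt_r^2\,V_r|\phi\rangle\langle\phi|^{\otimes r}V_r^\dagger .$$
The sum on the right is a state that can be prepared from $\phi^{\otimes n}$. Equation (1) therefore gives
$$F_{\rm est}\le\frac{n(n+1)}{n+d_0}.\tag{5}$$
Taking first $L$ and then $d_0$ large in (4) and (5) proves Theorem 2. ∎

### D. Mixed states

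No bound like (2) holds for mixed states, with the squared Uhlmann fidelity as figure of merit. Consider
$$\frac1L\bigoplus_{\ell=0}^{L-1}|\phi\rangle\langle\phi|^{\otimes M^\ell}.$$
Splitting floor $\ell\ge1$ into $M$ copies of floor $\ell-1$ gives every receiver a state of fidelity at least $(1-1/L)^2$.

On the other hand, the first factor of every floor is in the state $\phi$. The fidelity of a guess is thus at most the probability that its first factor is found in $\phi$. By (1), this is at most $(n+1)/(n+d_0)$ on average, with $n$ as above. So the cloning fidelity can approach $1$ while the estimation fidelity approaches $0$.

## III. THE LEVEL OF AN INPUT

### A. The idea

A general ensemble has no floors. Their role will be played by the spectral values of $-\log_2\rho$, which we call *levels*. Informally, the proof rests on three facts.

1. Good clones must display high levels.
2. A channel cannot raise the level.
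3. If the clones overlap with $\psi_x$ in a direction that measurements on them fail to discover, then together they have a much higher level than any group of $N$ of them.

So the clones either behave like an estimate, or stay well below the level of the input, as in a tower.

The tools have standard precedents. Lemma 1(c) is an information-spectrum converse (Barron, 1985; Nagaoka and Hayashi, 2007). The operators $Z_x$ are a variant of the pretty good measurement (Hausladen and Wootters, 1994). Measuring outputs until further measurements add little is the method of Brandão and Harrow (2017), Brandão *et al.* (2015) and Qi and Ranard (2021). Our potential function is bounded by $1$, whereas theirs is an entropy. We also use the stopping projections of Cuculescu (1971) and the double sample of Vapnik and Chervonenkis (1971).

We shall often use the elementary implication
$$0\le\alpha\le1,\quad\beta,\gamma\ge0,\quad\alpha\le\beta+\gamma\qquad\Longrightarrow\qquad\alpha^2\le\beta^2+2\gamma.\tag{6}$$

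### B. The level test

For $j=0,1,\dots$, let $\Pi_j$ be the spectral projector of $\rho$ for the interval $(2^{-j-1},2^{-j}]$. Each $a_x$ lies in the support of $\rho$. Define
$$\mu_x(j)=\|\Pi_ja_x\|^2,\qquad G_x(j)=\sum_{i\le j}\mu_x(i),\qquad v_{x,j}=\sum_{i\ge j}\Pi_ia_x,$$
with $G_x(j)=0$ for $j<0$ and for $j=-\infty$.

A *block* is a group of $N$ systems. The *level test for $x$* is the measurement on a block with elements
$$E_{x,j}=\mu_x(j)\,|v_{x,j}\rangle\langle v_{x,j}|\qquad(j\ge0).$$
These sum to at most $\mathbb 1$, and the remaining outcome is labelled $-\infty$. Put $Z_x=\frac12\sum_{j\ge0}2^jE_{x,j}$.

**Lemma 1.**

*(a) $\sum_xp_xZ_x\le\mathbb 1$.*

*(b) Let $\omega$ be a state of a block, let $u\in\{-\infty,0,1,\dots\}$, and put $q=\sum_{j>u}\operatorname{Tr}\omega E_{x,j}$. Then*
$$\langle a_x|\omega|a_x\rangle\le G_x(u)+4q^{1/4}.$$

*(c) For every operator $0\le T\le\mathbb 1$ on a block and every integer $j$,*
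$$\langle a_x|T|a_x\rangle\le1-G_x(j-1)+2\sqrt{2^j\operatorname{Tr}\rho T}.$$

*Proof.* (a) Cauchy–Schwarz with weights $2^{-i}$, $i\ge j$, gives
$$|v_{x,j}\rangle\langle v_{x,j}|\le2^{1-j}\sum_i2^i\,\Pi_i|a_x\rangle\langle a_x|\Pi_i .$$
Hence $Z_x\le\sum_i2^i\Pi_i|a_x\rangle\langle a_x|\Pi_i$, and $\sum_xp_xZ_x\le\sum_i2^i\Pi_i\rho\Pi_i\le\mathbb 1$.

(b) Write $\|z\|_\omega=\langle z|\omega|z\rangle^{1/2}\le\|z\|$ and $v=\sum_{i>u}\Pi_ia_x$. We claim that for every $t>0$,
$$\|v\|_\omega\le\sqrt t+\sqrt{q/t}.$$
This is clear if $\|v\|^2\le t$. Otherwise, let $j^*$ be the first index with $\sum_{u<i\le j^*}\mu_x(i)>t$. Since
$$\sum_{u<j\le j^*}\mu_x(j)\,\|v_{x,j}\|_\omega^2\le q,$$
some $j$ in this range has $\|v_{x,j}\|^2_\omega\le q/t$. For that $j$ we have $\|v-v_{x,j}\|^2=\sum_{u<i<j}\mu_x(i)\le t$, which proves the claim.

Optimizing over $t$ gives $\|v\|_\omega\le2q^{1/4}$. Since $\|a_x-v\|^2=G_x(u)$, the result follows from (6).

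(c) Write $a_x=v+z$ with $v=\sum_{i\ge j}\Pi_ia_x$, so that $\|v\|^2=1-G_x(j-1)$. The vector $z$ lies in a spectral subspace on which $\rho>2^{-j}$. Hence $|z\rangle\langle z|\le2^j\rho$, and
$$\|T^{1/2}a_x\|\le\|v\|+\sqrt{2^j\operatorname{Tr}\rho T}.$$
Apply (6). ∎

### C. An inequality for distributions

The constant $N+1$ enters through the following classical statement.

**Lemma 2.** *Let $\mu$ be a finitely supported probability distribution on the integers, with cumulative distribution $G$. Let $0\le\Delta\le1$, and let $w\ge0$ and $W\ge1$ be integers. Put*
$$Y(j)=\max\Big\{N\,[G(j+w)+\Delta]^{1/N},\ (N+1)\,[G(j-W)+\Delta]^{1/N}\Big\}.\tag{7}$$
*Then*
$$\sum_j\mu(j)Y(j)\le N+3N\Delta+2N\frac wW .$$

*Proof.* Partition the integers into intervals $(c-W,c]$, with a uniformly random offset. For one such interval, put $\alpha=G(c-W)+\Delta$ and $\beta=G(c)+\Delta$. The interval has mass $\beta-\alpha$, and each $j$ in it satisfies
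$$Y(j)\le\max\{N\beta^{1/N},(N+1)\alpha^{1/N}\}+2N\cdot\mathbf 1[j+w>c].$$
For fixed $j$, the indicator has mean at most $w/W$ over the offset.

For the other term,
$$(\beta-\alpha)\max\{N\beta^{1/N},(N+1)\alpha^{1/N}\}\le N\big(\beta^{1+1/N}-\alpha^{1+1/N}\big).$$
For the first entry of the maximum, this follows from $\alpha\beta^{1/N}\ge\alpha^{1+1/N}$. For the second, it follows because the right side equals $(N+1)\int_\alpha^\beta t^{1/N}dt$.

Summed over the intervals, the right side telescopes to at most $N(1+\Delta)^2\le N+3N\Delta$. ∎

## IV. PROOF OF THE BOUND

### A. Parameters

If $100NM^{-1/12}\ge1$, inequality (2) is trivial. Otherwise put $k=\lfloor M^{1/12}/2\rfloor$. Then $k\ge50N$ and $k\ge0.49\,M^{1/12}$. Set
$$m=k^5,\quad\lambda=k^{-2},\quad w=\lceil9\log_2k\rceil+1,\quad W=kw,\quad R=k^4(W+w).$$
We have $w\le10\sqrt k$, hence $k^5\le R\le20k^{11/2}$ and $2kR^2\le800k^{12}\le M$.

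Fix an optimal QCM with permutation-invariant output. The learning procedure and the test described below use at most
$$(R+1)(mN+R)\le4NR^2\le kR^2$$
clones. At least $kR^2$ *spare* clones therefore remain. Conditioned on any outcomes obtained on some of the clones, the state of the others is still permutation invariant.

### B. Learning a subspace from the clones

The learning procedure does not depend on $x$. It has $R$ rounds, each performed on fresh clones. Round $i$ returns either a label $y_i$ of the ensemble or the symbol $\varnothing$.

Let $P_i$ be the projector onto the span of the vectors $\psi_y$ returned in the first $i$ rounds, with $P_0=0$. The part of $\psi_x$ still undiscovered before round $i$ is described by
$$D_{x,i}=(\mathbb 1-P_{i-1})|\psi_x\rangle\langle\psi_x|(\mathbb 1-P_{i-1}).$$
On $m$ blocks followed by $i$ single clones, define
$$Z_{x,0}=\frac1m\sum_{s=1}^mZ_x^{[s]},\qquad Z_{x,i}=Z_{x,i-1}\otimes(\mathbb 1+\lambda D_{x,i}),$$
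where $Z_x^{[s]}$ acts on block $s$. Operators are extended by the identity to further clones when needed.

The average of $Z_{x,i}$ over $x$ may have large eigenvalues, which we cut off as follows. Put $\Gamma_0=\mathbb 1$. Given $\Gamma_{i-1}$, let
$$\tilde S_i=\sum_xp_x\,\Gamma_{i-1}Z_{x,i}\Gamma_{i-1}.$$
Regard $\tilde S_i$ as an operator on the range of $\Gamma_{i-1}$, and let $\Gamma_i\le\Gamma_{i-1}$ be its spectral projector for $[0,1/\lambda]$. Then
$$S_i:=\sum_xp_x\,\Gamma_iZ_{x,i}\Gamma_i\le\lambda^{-1}\mathbb 1.\tag{8}$$
For $i=0$ we even have $S_0\le\mathbb 1$, by Lemma 1(a).

*Round $i$* is the measurement on $mN+i-1$ fresh clones with elements
$$\lambda\,p_y\,\Gamma_{i-1}Z_{y,i-1}\Gamma_{i-1},$$
completed by the outcome $\varnothing$. It is a valid measurement by (8). The operators $D_{x,i}$, $Z_{x,i}$ and $\Gamma_i$ depend only on the outcomes of the first $i-1$ rounds, so the definition is not circular.

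Let $O$ be an operator on unmeasured clones, possibly depending on the learning outcomes. We write $\langle O\rangle_x$ for its expectation, averaged over these outcomes, when the input of the QCM is $a_x$. We write $\langle O\rangle_\rho$ when the input is $\rho$.

The cutoff is rarely active.

**Lemma 3.** *On a fresh group of $mN+R$ clones, $\langle\mathbb 1-\Gamma_R\rangle_\rho\le2\lambda$.*

*Proof.* We have $\tilde S_i=S_{i-1}+A_i$, where
$$A_i=\sum_y\lambda p_y\,\Gamma_{i-1}Z_{y,i-1}\Gamma_{i-1}\otimes D_{y,i}.$$
By the definition of $\Gamma_i$,
$$\Gamma_{i-1}-\Gamma_i\le\lambda(\tilde S_i-S_i)=\lambda(S_{i-1}-S_i+A_i).$$
Summing over $i$, and using $S_0\le\mathbb 1$ and $S_R\ge0$, we get
$$\mathbb 1-\Gamma_R\le\lambda\Big(\mathbb 1+\sum_{i=1}^RA_i\Big).$$

Condition on the first $i-1$ outcomes and use permutation invariance. This shows that $\langle A_i\rangle_\rho$ is the probability that round $i$ returns some label $y$ and that one further clone then passes the test $D_{y,i}$.

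When $y_i=y$, we have $D_{y,i}\le P_i-P_{i-1}$. Hence
$$\sum_i\langle A_i\rangle_\rho\le\sum_i\langle P_i-P_{i-1}\rangle_\rho=\langle P_R\rangle_\rho\le1,$$
where the $P_i$ act on a single spare clone. ∎

### C. The estimator

Apply the QCM, run the $R$ rounds, and choose $i\in\{1,\dots,R\}$ uniformly. Permute the remaining clones at random, which does not change their state. Then send each of them through the channel
$$X\mapsto P_{i-1}XP_{i-1}+\operatorname{Tr}[(\mathbb 1-P_{i-1})X]\,|\bot\rangle\langle\bot| ,$$
where $\bot$ is an additional orthogonal flag.

These last two steps form a channel with at least $kR^2$ outputs, each of dimension at most $R$. By the finite de Finetti theorem, its restriction to one output is within diamond-norm distance $2/k$ of a measure-and-prepare channel. Use the latter instead, and replace the flag by any state of $\mathcal H$.

The whole procedure is a measure-and-prepare strategy on the $N$ originals. The substitution changes probabilities by at most $1/k$, so
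$$F_{\rm est}\ge\sum_xp_x\,\frac1R\sum_{i=1}^R\big\langle P_{i-1}|\psi_x\rangle\langle\psi_x|P_{i-1}\big\rangle_x-\frac1k.\tag{9}$$

### D. A test that depends on the input

To compare (9) with $F_M$, consider a second experiment, which serves only for the analysis. After the learning rounds, take a fresh group of $m$ blocks and $R$ single clones.

- Apply the level test for $x$ to each block. Call the outcomes $j_1,\dots,j_m$, and put $U=\max_sj_s$.
- Apply the test $\{D_{x,i},\mathbb 1-D_{x,i}\}$ to the $i$-th single clone. Let $b$ be the number of clones that give the first outcome.

Set $B=1$ if $b\ge R/k^2$, and $B=0$ otherwise. The condition is equivalent to $\lambda b\ge W+w$. Define
$$V=\begin{cases}U-w&\text{if }B=0,\\ U+W&\text{if }B=1.\end{cases}$$
In both cases,
$$V\le U-w+\lambda b.\tag{10}$$

The *record* consists of all outcomes of the learning rounds and of this test. We write $\Pr_x$ and $\mathbb E_x$ for its law on input $a_x$. Conditioned on the record, let $\tau$ be the state of one spare clone and $\omega$ the state of a block of spare clones. Put $g=\langle\psi_x|\tau|\psi_x\rangle$. Then
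$$F_M=\sum_xp_x\,\mathbb E_x\,g.\tag{11}$$

The next three lemmas make precise the informal statements of Section III.A.

#### 1. When $B=0$, the estimator does as well as the clones

**Lemma 4.** $\ \sum_xp_x\,\mathbb E_x[(1-B)g]\le F_{\rm est}+4/k$.

*Proof.* Decompose $\psi_x=P_{i-1}\psi_x+(\mathbb 1-P_{i-1})\psi_x$. The triangle inequality and (6) give, for every $i$,
$$g\le\langle\psi_x|P_{i-1}\tau P_{i-1}|\psi_x\rangle+2\sqrt{\operatorname{Tr}\tau D_{x,i}}.\tag{12}$$

Repeat the $R$ single-clone tests on $R$ spare clones, and let $b'$ be the new count. Given the record, its mean is $\sum_i\operatorname{Tr}\tau D_{x,i}$.

The difference $b'-b$ is a sum of $R$ terms with values in $\{-1,0,1\}$. Exchanging the two clones used for test $i$ reverses the sign of the $i$-th term and leaves the other terms unchanged. The joint law is invariant under this exchange, so $\mathbb E_x(b'-b)^2\le R$. Consequently,
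$$\mathbb E_x[(1-B)b']\le\frac R{k^2}+\mathbb E_x|b'-b|\le\frac R{k^2}+\sqrt R\le\frac{2R}{k^2}.$$

Multiply (12) by $1-B$ and average over $i$, the record and $x$. By (9), the first term contributes at most $F_{\rm est}+1/k$. By concavity, the second contributes at most $2\sqrt2/k\le3/k$. ∎

#### 2. Good clones display high levels

**Lemma 5.** *For every $x$, with probability at least $1-1/k$,*
$$g^N\le G_x(U)+5/k .$$

*Proof.* Put $q=\sum_{j>U}\operatorname{Tr}\omega E_{x,j}$. Its mean is the probability that an additional block gives a level strictly above those of all $m$ tested blocks. The $m+1$ outcomes are exchangeable, so $\mathbb E_xq\le1/(m+1)$.

By Markov's inequality, $q\le k^{-4}$ with probability at least $1-1/k$. In that case Lemma 1(b) gives
$$\langle a_x|\omega|a_x\rangle\le G_x(U)+4/k.$$

It remains to compare this quantity with $g^N$. Fix the record, and measure $|\psi_x\rangle\langle\psi_x|$ on all $M'\ge kR^2$ spare clones. The fraction $f$ of successes has mean $g$.

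Draw $N$ of the results at random. Without replacement, they are all successes with probability $\langle a_x|\omega|a_x\rangle$. With replacement, this probability is $\mathbb Ef^N\ge g^N$. The two probabilities differ by at most the probability of a repeated draw, which is at most $N^2/(2M')\le1/k$. ∎

#### 3. The variable $V$ is dominated by the input level

**Lemma 6.** *There are numbers $e_x\ge0$ with $\sum_xp_xe_x\le5/k$ such that, for all $x$ and all integers $j$,*
$$\Pr{}_x(V\ge j)\le1-G_x(j-1)+e_x .$$

*Proof.* Given the learning outcomes, let $T$ be the measurement operator of the event $V\ge j$ on the tested group. By (10) and $2^\lambda\le1+\lambda$,
$$\mathbf 1[V\ge j]\le2^{V-j}\le2^{-j-w}\Big(\sum_{s=1}^m2^{j_s}\Big)(1+\lambda)^b,$$
with $2^{-\infty}=0$. Multiplying by the measurement operators and summing over the outcomes gives
$$T\le2^{1-j-w}\,m\,Z_{x,R}.\tag{13}$$

Write $\Gamma=\Gamma_R$ and define
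$$\gamma_x=\langle\mathbb 1-\Gamma\rangle_x,\qquad\kappa_x=2^{1-w}m\,\langle\Gamma Z_{x,R}\Gamma\rangle_\rho .$$
Neither number depends on $j$. By Lemma 3 and (8),
$$\sum_xp_x\gamma_x\le\frac2{k^2},\qquad\sum_xp_x\kappa_x\le\frac{2^{1-w}m}\lambda\le\frac1{k^2}.\tag{14}$$

Apply the triangle inequality for the seminorm $\langle O^\dagger O\rangle_x^{1/2}$ to $T^{1/2}=T^{1/2}\Gamma+T^{1/2}(\mathbb 1-\Gamma)$. Together with (6), this gives
$$\Pr{}_x(V\ge j)=\langle T\rangle_x\le\langle\Gamma T\Gamma\rangle_x+2\sqrt{\gamma_x}.$$

Now the QCM, the learning rounds and the operator $\Gamma T\Gamma$ together define a two-outcome measurement on the $N$ originals. On input $\rho$, its acceptance probability is $\langle\Gamma T\Gamma\rangle_\rho$, which is at most $2^{-j}\kappa_x$ by (13). Lemma 1(c) therefore yields
$$\langle\Gamma T\Gamma\rangle_x\le1-G_x(j-1)+2\sqrt{\kappa_x}.$$

Take $e_x=2\sqrt{\gamma_x}+2\sqrt{\kappa_x}$. By (14) and concavity, its average is at most $(2\sqrt2+2)/k\le5/k$. ∎

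### E. End of the proof

Let $Y_x$ be the function (7) for the distribution $\mu_x$, with $\Delta=5/k$. It is nondecreasing, takes values in $[0,2(N+1)]$, and is constant for $j<-w$. We give it this constant value at $j=-\infty$ as well.

If $B=0$ then $V+w=U$, and if $B=1$ then $V-W=U$. Hence, on the event of Lemma 5,
$$(N+B)\,g\le Y_x(V).$$
Outside this event we use $(N+B)g\le N+1$.

Summation by parts and Lemma 6 give
$$\begin{aligned}\mathbb E_xY_x(V)&=Y_x(-\infty)+\sum_j\big[Y_x(j)-Y_x(j-1)\big]\Pr{}_x(V\ge j)\\&\le\sum_j\mu_x(j)Y_x(j)+2(N+1)e_x .\end{aligned}$$
Since $w/W=1/k$, Lemma 2 bounds the last sum by $N+17N/k$. Therefore
$$\sum_xp_x\,\mathbb E_x[(N+B)g]\le N+\frac{17N+10(N+1)+(N+1)}k\le N+\frac{39N}k .$$

Add the inequality of Lemma 4 and use (11). The terms containing $B$ cancel, leaving
$$(N+1)F_M\le N+F_{\rm est}+\frac{43N}k\le N+F_{\rm est}+100\,NM^{-1/12}.$$
This is (2), and Theorem 1 is proved. ∎

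## V. PERSPECTIVES

### A. Some open questions

- The triangle (3) is exact in the limit $M\to\infty$. The constant and the exponent in the remainder of (2) have not been optimized, and the bound is informative only for very large $M$. What is the true rate, and what is $\mathcal R_M$ for small $M$?
- For worst-case fidelities, the bound (2) holds and the towers attain the threshold $N/(N+1)$. The rest of the upper edge of (3) was reached by mixing ensembles, which uses a prior. Is the worst-case region smaller?
- The towers live in very large spaces, and the finite de Finetti theorem shows that the dimension must grow with $M$. What is the smallest dimension that allows a given gap?

### B. Conclusion

For a fixed ensemble, a QCM with sufficiently many outputs is no better than a measurement. Uniformly over ensembles, this statement is false: for any number of receivers, a QCM can approach fidelity $N/(N+1)$ on states that cannot be estimated. For pure states this is the whole of the discrepancy. Up to a remainder that vanishes polynomially in $M$, in every dimension, a QCM can be converted into an estimator whose error is at most $N+1$ times larger.

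## References

Bae, J., and A. Acín, 2006, Phys. Rev. Lett. **97**, 030402.

Bansal, N., M. C. Caro, and G. Mahajan, 2026, arXiv:2604.15269.

Barron, A. R., 1985, *Logically Smooth Density Estimation*, Ph.D. thesis (Stanford University).

Ben-David, S., P. Hrubeš, S. Moran, A. Shpilka, and A. Yehudayoff, 2019, Nat. Mach. Intell. **1**, 44.

Brandão, F. G. S. L., and A. W. Harrow, 2017, Commun. Math. Phys. **353**, 469.

Brandão, F. G. S. L., M. Piani, and P. Horodecki, 2015, Nat. Commun. **6**, 7908.

Bruß, D., A. Ekert, and C. Macchiavello, 1998, Phys. Rev. Lett. **81**, 2598.

Bruß, D., and C. Macchiavello, 1999, Phys. Lett. A **253**, 249.

Chiribella, G., 2011, Lect. Notes Comput. Sci. **6519**, 9; arXiv:1010.1875.

Chiribella, G., and G. M. D'Ariano, 2006, Phys. Rev. Lett. **97**, 250503.

Chiribella, G., and Y. Yang, 2014, New J. Phys. **16**, 063005.

Cuculescu, I., 1971, J. Multivariate Anal. **1**, 17.

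Fanizza, M., D. Grinko, T. Scharnhorst, and J. Spilecki, 2026, arXiv:2608.27298.

Gisin, N., and S. Massar, 1997, Phys. Rev. Lett. **79**, 2153.

Hausladen, P., and W. K. Wootters, 1994, J. Mod. Opt. **41**, 2385.

Herasymenko, Y., J. Lin, P. Verduyn Lunel, and D. Grinko, 2026, arXiv:2610.06723.

Jeronimo, F. G., P. Wu, and H. Xu, 2026, arXiv:2608.02590.

Keyl, M., and R. F. Werner, 1999, J. Math. Phys. **40**, 3283.

Knott, P. A., T. Tufarelli, M. Piani, and G. Adesso, 2018, Phys. Rev. Lett. **121**, 160401.

Miyamoto, M., 2026, arXiv:2608.07986.

Nagaoka, H., and M. Hayashi, 2007, IEEE Trans. Inf. Theory **53**, 534.

Nehoran, B., and M. Zhandry, 2024, in *Proceedings of ITCS 2024*; arXiv:2302.01858.

Qi, X.-L., and D. Ranard, 2021, Quantum **5**, 555.

Scarani, V., S. Iblisdir, N. Gisin, and A. Acín, 2005, Rev. Mod. Phys. **77**, 1225; arXiv:quant-ph/0511088.

Vapnik, V. N., and A. Ya. Chervonenkis, 1971, Theory Probab. Appl. **16**, 264.
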